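\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\GL}{GL}

\title{The Mostow condition for Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Oeljeklaus-Toma manifolds that satisfy the Mostow condition. For manifolds of type $(s,t)$, we prove that the condition always holds if $t=1$ or if $s>\max\{t,(t-1)^2/2\}$, and that this bound is sharp for every $t\geq2$. We also construct an Oeljeklaus-Toma manifold whose de Rham cohomology is not computed by invariant forms.
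\end{abstract}

\maketitle

\section*{Introduction}

Let $\Gamma$ be a lattice in a simply-connected solvable Lie group $G$. The pair $(G,\Gamma)$ satisfies the {\em Mostow condition} if $\Ad(\Gamma)$ and $\Ad(G)$ have the same Zariski closure. Invariant forms then compute the de Rham cohomology of $\Gamma\backslash G$ \cite{mostow}, as well as its Morse-Novikov and locally conformally symplectic (lcs) cohomologies \cite[Proposition 3.2]{aot}.

An {\em Oeljeklaus-Toma manifold} (OT manifold) $X(K,U)$ of type $(s,t)$ is built from a number field $K$ with $s$ real and $t$ complex places and from a group $U$ of units \cite{ot}. Kasuya showed that it is a solvmanifold \cite{kasuya}. Angella, Otiman and Tardini proved that it satisfies the Mostow condition when $t=1$ and $K$ has no totally real subfield other than $\Q$ \cite[Theorem 4.3]{aot}; their proof rests on Gorbatsevich's criterion for almost-Abelian groups \cite{gorbatsevich}. Afterwards Istrati and Otiman computed the de Rham and twisted cohomologies of all OT manifolds by other methods \cite{io}, leaving open whether all of them satisfy the Mostow condition; see also the survey \cite{ao}.

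In this note we answer this question. The complex places send $U$ to the torus $(S^1)^t$, and $X(K,U)$ satisfies the Mostow condition if and only if the closure of the image is connected, see Theorem \ref{thm:criterion}. This depends only on the fundamental group. Our main result, Theorem \ref{thm:main}, gives the optimal bound on $s$ beyond which no arithmetic hypothesis is needed. The Mostow condition always holds for $t=1$, and for $t\geq2$ the largest $s$ for which it fails on some OT manifold of type $(s,t)$ is exactly
$$ \max\left\{\,t,\ \left\lfloor \tfrac{(t-1)^2}{2}\right\rfloor\,\right\}. $$
Below this value the answer depends also on the degree $s+2t$; for instance, prime degrees give no exceptions. We list all the exceptional types for $t\leq4$ in Corollary \ref{cor:list}. We do not determine the complete list for $t\geq5$.

The failure can be visible in cohomology. A remark in \cite{io} asserts that the twisted cohomology of every OT manifold is that of its Lie algebra. Proposition \ref{prop:betti} shows that this needs an additional hypothesis, already for de Rham cohomology. The formulas in \cite[Theorems 3.1 and 5.1]{io} are not affected.

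The criterion is an explicit instance of the known relation between Zariski-dense lattices and algebraic hulls, see \cite{witte,bk}, and most of the work lies in the bound. We regard the multiplicative relations between the embeddings of $K$ as a representation of the Galois group, as in \cite{ds,dixon}, where the case of prime degree is already understood. The case $t=1$ can also be deduced from the description of the Zariski closure of the unit group in \cite[Chapter II]{serre-abelian}. Relations between the {\em moduli} of the embeddings were studied in \cite{dubickas,dv}, in connection with locally conformally K\"ahler metrics; here we need relations between the {\em arguments}. To control them, we combine an uncertainty inequality, compare \cite{meshulam}, with Bochert's classical device of averaging the overlap between the supports of conjugate permutations, see \cite{dm}.

\section{A criterion for the Mostow condition}

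\subsection{Oeljeklaus-Toma manifolds as solvmanifolds}
Let $K$ be a number field of degree $n=s+2t$, with $s,t\geq1$. Its set $\Sigma$ of embeddings in $\C$ consists of the real embeddings $\sigma_1,\dots,\sigma_s$ and of the pairs $\sigma_{s+j},\bar\sigma_{s+j}$ for $1\leq j\leq t$. We identify $K_\R:=K\otimes\R$ with $\R^s\times\C^t$. Let $\cO_K^{*,+}$ be the group of totally positive units. A subgroup $U\subseteq\cO_K^{*,+}$ is {\em admissible} if
$$\ell(u):=(\log\sigma_1(u),\dots,\log\sigma_s(u))$$
maps it isomorphically onto a lattice of $\R^s$. Then $\Gamma:=U\ltimes\cO_K$ acts on $\mathbb H^s\times\C^t$, with quotient $X(K,U)$.

Set $\T:=(S^1)^t$, and define the {\em rotation group} $T_U\subseteq\T$ as the Euclidean closure of the image of
$$ \rot\colon U\to\T,\qquad \rot(u):=\left(\frac{\sigma_{s+j}(u)}{|\sigma_{s+j}(u)|}\right)_{1\leq j\leq t}. $$
A {\em choice of arguments} is a linear map $\theta\colon\R^s\to\R^t=\Lie\T$ such that $\exp(\sqrt{-1}\,\theta(\ell(u)))=\rot(u)$ for all $u\in U$. Let $\beta_j$ be the linear form with $\beta_j(\ell(u))=\log|\sigma_{s+j}(u)|$, and set
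$$\varphi(x):=\left(e^{x_1},\dots,e^{x_s},e^{\beta_1(x)+\sqrt{-1}\theta_1(x)},\dots,e^{\beta_t(x)+\sqrt{-1}\theta_t(x)}\right)\in K_\R^\times.$$
Then $\varphi(\ell(u))=u$, the group $\Gamma$ is a lattice in $G_\theta:=\R^s\ltimes_\varphi K_\R$, and $X(K,U)=\Gamma\backslash G_\theta$ \cite[Section 6]{kasuya}.

For $m\in\Z^\Sigma$ and $x\in K_\R^\times$, we write
$$x^m:=\prod_{\sigma\in\Sigma}\sigma(x)^{m_\sigma},\qquad \chi_m(x):=x^m/|x^m|.$$
On elements with positive real coordinates, $\chi_m$ factors through a character of $\T$, and all characters of $\T$ arise in this way. A compact Abelian group is connected if and only if its dual is torsion-free. Hence
\begin{equation}\label{eq:disc}
T_U\text{ is disconnected}\iff\text{some }\chi_m(U)\text{ is finite and non-trivial}.
\end{equation}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
Let $X(K,U)$ be an OT manifold, with fundamental group $\Gamma$. The pair $(G_\theta,\Gamma)$ satisfies the Mostow condition if and only if $\theta(\R^s)\subseteq\Lie T_U$. Moreover, the following are equivalent:
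\begin{enumerate}
\item $T_U$ is connected;
\item $(G_\theta,\Gamma)$ satisfies the Mostow condition for some $\theta$;
\item $\Gamma$ is a lattice in some simply-connected solvable Lie group $G$ such that $(G,\Gamma)$ satisfies the Mostow condition.
\end{enumerate}
\end{thm}

When these conditions hold, we say that $X(K,U)$ {\em satisfies the Mostow condition}. If $T_U=\T$, every choice of arguments works.

\begin{proof}
Assume $\theta(\R^s)\subseteq\Lie T_U$, and let $m$ satisfy $u^m=1$ for all $u\in U$. The linear form $\log|\varphi(x)^m|$ vanishes on a lattice, hence everywhere. Also $\chi_m$ is trivial on $T_U$, so $\chi_m(\varphi(x))=1$. Thus $\varphi(x)^m=1$ for all $x$. Since closed subgroups of a diagonal torus are intersections of kernels of characters, $\varphi(\R^s)$ lies in the Zariski closure of $U$. Now $\Ad(x)=\mathrm{id}\oplus\varphi(x)$ for $x\in\R^s$, while $\Ad$ is polynomial on $K_\R$, in which $\cO_K$ is Zariski dense. So the Zariski closure of $\Ad(\Gamma)$, being a group, contains $\Ad(G_\theta)$.

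If $T_U$ is connected, its exponential map is onto, so we can choose $\theta$ with values in $\Lie T_U$ on a basis of $\ell(U)$. This gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear.

Assume (3). The group $[\Gamma,\Gamma]$ is the non-zero ideal of $\cO_K$ generated by the elements $u-1$, $u\in U$. It is a discrete Abelian subgroup of the simply-connected nilpotent group $[G,G]$. The logarithm therefore identifies $[\Gamma,\Gamma]\otimes\R=K_\R$ with a subspace $\mathfrak a$ of $\Lie G$, on which $\Ad(\Gamma)$ acts through multiplication by $U$. By the Mostow condition, $\mathfrak a$ is $\Ad(G)$-stable, and the connected group $A:=\Ad(G)|_{\mathfrak a}$ lies in the Zariski closure of $U$ in $K_\R^\times$. Suppose that $\chi_m^N=1$ on $U$ for some $N\geq1$. The real algebraic condition $x^{Nm}\in\R$ holds on $U$, hence on $A$. So $\chi_m(A)$ is finite, and therefore trivial. As $U\subseteq A$, we get (1) from \eqref{eq:disc}.

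Finally, for $G=G_\theta$ we have $A=\varphi(\R^s)$. The last argument shows that every character trivial on $T_U$ is trivial on $\exp(\sqrt{-1}\,\theta(\R^s))$. Hence $\theta(\R^s)\subseteq\Lie T_U$.
\end{proof}

\section{The range of validity of the Mostow condition}

\begin{thm}\label{thm:main}
Let $X(K,U)$ be an OT manifold of type $(s,t)$.
\begin{enumerate}
\item If $t=1$, or if $s+2t$ is prime, then it satisfies the Mostow condition, for every choice of arguments.
\item If $s>\max\{t,(t-1)^2/2\}$, then it satisfies the Mostow condition.
\end{enumerate}
Conversely, for every $t\geq2$ there is an OT manifold of type $(s,t)$, with $s=\max\{t,\lfloor(t-1)^2/2\rfloor\}$, that does not satisfy the Mostow condition.
\end{thm}

In cases (1) and (2), taking $\theta$ with values in $\Lie T_U$, it follows from \cite[Proposition 3.2]{aot} that invariant forms compute the Morse-Novikov cohomology of any closed invariant real $1$-form and the lcs cohomologies of any invariant lcs structure.

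We prove (1) and (2) in this section, and the last statement in Section \ref{sec:examples}. In terms of the degree, part (2) says that a disconnected rotation group forces
\begin{equation}\label{eq:bound}
n\leq3t\qquad\text{or}\qquad 2n\leq(t+1)^2 .
\end{equation}
We will distinguish cases according to the number $k$ of independent relations between the arguments. For $k=1$ these relations give rise to a root system. For $k\geq2$ we show that \eqref{eq:bound} holds whether $T_U$ is connected or not.

\subsection{Multiplicative relations}
Let $\cG$ be the Galois group of the normal closure of $K$ in $\C$. It acts faithfully and transitively on $\Sigma$. Let $c\in\cG$ be complex conjugation. For an involution $a\in\cG$, let $M_a\subseteq\Sigma$ be the set of points that it moves, so that $|M_c|=2t$. Since $g(u^m)=u^{gm}$ for $g\in\cG$, the lattice
$$\Lambda:=\{m\in\Z^\Sigma : u^m\text{ is a root of unity for all }u\in U\}$$
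is $\cG$-stable. It contains the constant function $\one$. From $\chi_m(u)^2=u^{m-cm}$ we get
\begin{equation}\label{eq:finite}
\chi_m(U)\text{ is finite}\ \Longrightarrow\ m-cm\in\Lambda .
\end{equation}

Let $V\subseteq\R^\Sigma$ be the orthogonal complement of $\one$ in $\Lambda\otimes\R$. It is a representation of $\cG$ defined over $\Q$. We denote by $V_a^\pm$ the eigenspaces of an involution $a$, and we set
$$D:=\dim V,\qquad k:=\dim V_c^-,\qquad \rho:=D/n .$$
For a subspace $W\subseteq V$, let $P_W$ be the orthogonal projection onto $W$. Let $\delta_\sigma$ be the standard basis of $\R^\Sigma$, and put $v_\sigma:=P_V\delta_\sigma$. Then $gv_\sigma=v_{g\sigma}$, and $f(\sigma)=\langle f,v_\sigma\rangle$ for $f\in V$.

\begin{lem}\label{lem:basic}
Let $X(K,U)$ be an OT manifold, and let $b$ be a conjugate of $c$.
\begin{enumerate}
\item[(i)] No non-zero element of $V\oplus\R\one$ vanishes on $M_b$. In particular, $D-k\leq t-1$.
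\item[(ii)] If $m\in\Lambda$ and $bm=m$, then $u^m=1$ for all $u\in U$.
\item[(iii)] We have $|v_\sigma|^2=\rho$ for all $\sigma$. If a subspace $W\subseteq V$ is supported in $S\subseteq\Sigma$, then $\dim W\leq\rho|S|$.
\item[(iv)] For $S\subseteq\Sigma$, the average of $|S\cap M_b|$ over all conjugates $b$ of $c$ is $2t|S|/n$.
\item[(v)] If $t=1$ or $n$ is prime, then $V=0$. If $k=0$, then $T_U=\T$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii) we may assume $b=c$. Vanishing on $M_c$ is a rational linear condition, so for (i) it suffices to consider $m\in\Lambda$. If $m$ vanishes on $M_c$, it gives a linear relation between $\log\sigma_1,\dots,\log\sigma_s$ on $U$, so $m=0$ by admissibility. Thus $V_c^+\oplus\R\one$ embeds in the $t$-dimensional space of $c$-invariant functions on $M_c$. In (ii), $u^m$ is a positive real root of unity.

By transitivity, $|v_\sigma|^2$ is independent of $\sigma$, and the sum of these numbers is $\operatorname{tr}P_V=D$. Then $\dim W=\sum_{\sigma\in S}|P_W\delta_\sigma|^2\leq\rho|S|$, which is (iii). Part (iv) holds because each point lies in $M_b$ for a proportion $2t/n$ of the conjugates $b$.

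If $t=1$, then $v_{\sigma_1}\in V_c^+=0$ by (i), so $\rho=0$. If $n$ is prime, $\cG$ contains an $n$-cycle, so $\one^\perp$ is irreducible over $\Q$; and $V\neq\one^\perp$ by (i), since $s\geq1$. Finally, if $k=0$ and $\chi_m$ is trivial on $U$, then $m=cm$ by \eqref{eq:finite}, so $\chi_m$ is the trivial character of $\T$.
\end{proof}

\subsection{One relation between the arguments}

\begin{prop}\label{prop:k1}
Let $X(K,U)$ be an OT manifold with $k=1$ and $T_U$ disconnected. Then \eqref{eq:bound} holds.
\end{prop}

\begin{proof}
Write $\Lambda\cap V_c^-=\Z\alpha$. Then $c$ acts on $V$ as the reflection in $\alpha$. Set $\Phi:=\pm\cG\alpha$. The reflections in the elements of $\Phi$ are induced by conjugates of $c$, and $\beta-c\beta\in\Z\alpha$ for $\beta\in\Phi$. So $\Phi$ is a simply-laced root system in its span, and $\cG$ is transitive on $\Phi/\pm$.

We claim that $\Phi$ has type $A_2$ or $A_1\times\dots\times A_1$. Otherwise, there is a root $\beta$ with $\beta-c\beta=\alpha$, and every root is orthogonal to some other root. So $\beta$ is fixed by a conjugate of $c$, and $u^\beta=1$ on $U$ by Lemma \ref{lem:basic}(ii). If $\chi_m(U)$ is finite, then $m-cm=j\alpha$ with $j\in\Z$, by \eqref{eq:finite}. Then $m-j\beta$ is $c$-invariant, whence $\chi_m=\chi_\beta^j=1$ on $U$. This contradicts \eqref{eq:disc}.

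Suppose that $\Phi$ has type $A_2$. The zero sets in $\Sigma$ of the three pairs of roots have the same size. They are disjoint, because a common zero of two pairs would be a zero of all roots, which is impossible by transitivity. As $\alpha$ vanishes on the real embeddings, $3s\leq n$, that is, $n\leq3t$.

Suppose now that $\Phi=\{\pm\alpha_1,\dots,\pm\alpha_r\}$, with the $\alpha_i$ orthogonal and $\alpha_1=\alpha$. Let $S\subseteq M_c$ be the support of $\alpha$, and write $|S|=2t_0$. Every point of $\Sigma$ lies in the support of the same number $\kappa\geq1$ of the $\alpha_i$, so $n\kappa=2t_0r$. Let $q$ be the number of indices $i\geq2$ such that the support of $\alpha_i$ meets $S$. The other $\alpha_i$ with $i\geq2$ are $c$-invariant and vanish on $S$. By Lemma \ref{lem:basic}(i), they are linearly independent on $M_c\setminus S$. Therefore $r-1-q\leq t-t_0$, that is,
$$t+1\geq t_0+r-q.$$
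If $\kappa=1$, then $q=0$ and $n=2t_0r\leq(t+1)^2/2$.

If $\kappa\geq2$, consider the vectors $(\alpha_i(\sigma))_i$ with $\alpha_1(\sigma)>0$. There are at most $t_0$ of them, and they are permuted by the sign changes of the coordinates $2,\dots,r$. Each orbit has $2^{\kappa-1}\geq2(\kappa-1)$ elements and accounts for $\kappa-1$ of the $q$ indices. So $t_0\geq2q$, whence $t+1\geq t_0/2+r$ and $n\leq t_0r\leq(t+1)^2/2$.
\end{proof}

\subsection{Several relations between the arguments}

\begin{prop}\label{prop:k2}
Let $X(K,U)$ be an OT manifold with $k\geq2$. Then \eqref{eq:bound} holds.
\end{prop}

The proof needs two lemmas.

\begin{lem}\label{lem:separate}
If $k\geq2$ and $\sigma\mapsto v_\sigma$ is not injective, then $2n\leq(t+1)^2$.
\end{lem}

\begin{proof}
The fibres of this map have a common size $d\geq2$. Suppose that $c$ interchanges $t'$ pairs of fibres. The space $V_c^-$ is supported on these, so $k\leq2dt'\rho$. The functions in $V_c^+\oplus\R\one$ are $c$-invariant and constant on fibres, so Lemma \ref{lem:basic}(i) gives $D-k+1\leq t'+(t-dt')$. With $x:=(d-1)t'$ and $y:=D-k+2$, this reads $x+y\leq t+1$. Since $D/k\leq y/2$, we get
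$$n\leq 2dt'D/k\leq dt'y\leq2xy\leq(t+1)^2/2.\qedhere$$
\end{proof}

Assume from now on that $\sigma\mapsto v_\sigma$ is injective. In particular, $\cG$ acts faithfully on $V$. Let $a\in\cG$ be an involution with $\dim V_a^-=k$, and let $b$ be a conjugate of $c$. We call
$$O=O(a,b):=|M_a\cap M_b|$$
their {\em overlap}. Consider the graph on $\Sigma$ whose edges are the transpositions of $a$ and those of $b$. Its components are alternating paths and alternating cycles, a double edge being a $2$-cycle. We write $j$-path and $j$-cycle for components with $j$ vertices. The overlap counts the vertices of degree two, so a $j$-cycle contributes $j$ to it, and a $j$-path with $j\geq2$ contributes $j-2$. A component is {\em special} for $(a,b)$ if it is a cycle of length divisible by $4$, or a path with at least $4$ vertices whose two end edges belong to $a$.

Under the dihedral group $\langle a,b\rangle$, the space $V$ is an orthogonal sum of lines of types $(\pm,\pm)$ and of irreducible planes, on which $a$ and $b$ act as reflections. Since $\dim V_a^-=\dim V_b^-$, the types $(-,+)$ and $(+,-)$ occur with the same multiplicity $e$. Let $E$ be the sum of the planes and of the lines of type $(-,-)$; it has $k-e$ summands. The planes vanish on every component on which $a$ and $b$ commute. The lines of type $(-,-)$ vanish on every path, because an end of a path is fixed by $a$ or by $b$.

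\begin{lem}\label{lem:dihedral}
In this situation:
\begin{enumerate}
\item[(i)] at least $e$ components are special for $(a,b)$;
\item[(ii)] if $e=0$, then $O\geq t$;
\item[(iii)] if $a$ is conjugate to $c$, then $O\geq4e$ and $2(k-e)\leq\rho\,(3O-4e)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On a given component, a function $f$ of type $(-,+)$ is determined by one of its values. If it is non-zero there, then $a$ moves every vertex, and in the case of a cycle the number of $a$-edges is even. So the component is special or is a single $a$-edge. Single $a$-edges do not meet $M_b$, so by Lemma \ref{lem:basic}(i) a function $f\in V$ of this type is determined by its restriction to the special components.

(ii) If a component were a single $b$-edge $\{\sigma,b\sigma\}$, then $v_\sigma-v_{b\sigma}$ would be a non-zero vector of type $(+,-)$. So each of the $t$ edges of $b$ meets $M_a$.

(iii) Now (i) applies to both $(a,b)$ and $(b,a)$. A special path serves only one of the two and contributes at least $2$ to $O$. A special cycle contributes at least $4$. So the components that are special for one of the two contribute at least $4e$ in total.

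Give weight $w(\sigma)=2$ to the vertices of cycles, weight $1$ to those of paths with at least $3$ vertices, and weight $0$ to the others. Each summand $W$ of $E$ satisfies $\sum_\sigma w(\sigma)|P_W\delta_\sigma|^2\geq2$. Summing over $W$ gives $2(k-e)\leq\rho\sum_\sigma w(\sigma)$. A component that contributes $o$ to $O$ has total weight at most $3o$, and at most $2o$ if $o\geq2$. Hence $\sum_\sigma w(\sigma)\leq3O-4e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:k2}]
Suppose that $n>3t$ and $2n>(t+1)^2$. By Lemma \ref{lem:separate}, the map $\sigma\mapsto v_\sigma$ is injective. By Lemma \ref{lem:basic}, the degree $n$ is not prime, $\rho\leq(t-1+k)/n$, and $k\leq2t\rho$. The last two inequalities give $n\leq t(t+1)$, so $t\geq3$. The average of $O(c,b)$ over the conjugates $b$ of $c$ is $\mu:=4t^2/n$. We have $\mu<8$, and for small $t$:
\begin{equation}\label{eq:table}
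\begin{array}{c|cccccc}
t&3&4&5&6&7&8\\\hline
n\geq&10&14&20&25&33&41\\
\mu\leq&3.6&4.58&5&5.76&5.94&6.25
\end{array}
\end{equation}
We will show that the overlaps are too large for this average.

\smallskip
\noindent{\bf Step 1: $k\geq3$.}
Take $a=c$, and apply Lemma \ref{lem:dihedral}(iii). Note that $n/(t+2)>t/2$. If $e\geq2$, then $O\geq8$. If $e=0$, then $3O\geq2k/\rho\geq6n/(t+2)>3t$, so $O\geq t+1$. If $e=1$, then
$$3O\geq4+\frac{2(k-1)}{\rho}\geq4+\frac{4n}{t+2}>2t+4 .$$
This gives $O\geq4,5,6,6,7,7$ for $t=3,\dots,8$ respectively (using $n\geq20$ when $t=5$), and $O\geq8$ for $t\geq9$. In all cases $O>\mu$, a contradiction.

In the remaining steps $k=2$, so that $D\leq t+1$ and $\rho<2/(t+1)$.

\smallskip
\noindent{\bf Step 2: $t=3$ or $t=4$.}
Again take $a=c$. If $e\geq1$, then $O\geq4$. If $e=0$, we still have $O\geq4$: for $t=4$ by Lemma \ref{lem:dihedral}(ii), and for $t=3$ because $3O\geq4/\rho\geq10$. Since $O(c,c)>4$, we get $\mu>4$. This leaves $t=4$ and $n\in\{14,15\}$.

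The group $\cG$ then embeds in $\GL_5(\Q)$. So it has no element of order $15$, and its order divides $2^8\cdot3^2\cdot5$ by Minkowski's bound \cite{serre-bounds}. Hence $n=15$, and $c$ has $7$ fixed points. There are three possibilities.
\begin{itemize}
\item There are three blocks of size five. The kernel of the action on the blocks contains a Sylow $5$-subgroup $P$. By the Frattini argument, the normalizer of $P$ has an element of order $3$. This centralizes $P$, giving an element of order $15$.
\item There are five blocks of size three. If the kernel of the action on the blocks is non-trivial, its orbits are the blocks. Being a subgroup of $S_3^5$, it then has a normal Sylow $3$-subgroup, elementary Abelian of order $3$ or $9$. An element of order $5$ centralizes this subgroup, giving an element of order $15$. So the kernel is trivial, and $\cG$ is $A_5$ or $S_5$ acting on the cosets of a Sylow $2$-subgroup. But then every involution has exactly $3$ fixed points.
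\item The action is primitive. The primitive groups of degree $15$ are $A_6,S_6,A_7,A_8,A_{15},S_{15}$ \cite[Appendix B]{dm}, so $\cG$ is $A_6$ or $S_6$ acting on pairs. Having $7$ fixed points, $c$ is a transposition. The irreducible constituents of $\R^\Sigma$ have dimensions $1,5,9$, so $V$ is the standard representation, and $k=1$.
\end{itemize}
Each of these is a contradiction.

\smallskip
From now on $t\geq5$. Thus $n\geq4t$ and $\rho<1/3$, and $\rho<1/4$ if $t\geq7$. We describe the pairs $(a,b)$ with $e=1$. Here $E$ is a line or a plane. In the second case, $ab$ acts on $E$ as a rotation with rational trace. So $ab$ has order $2$, $4$ or $6$. The orbits of $ab$ on a $j$-path or on a $2j$-cycle have length $j$, which must divide this order. We obtain the following cases.
\begin{itemize}
\item {\em Order $2$.} The special components are $4$-cycles, and $O$ is even. The line $E$ is supported in $M_a\cap M_b$, so $O\geq1/\rho$.
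\item {\em Order $4$.} Again $O$ is even. The involution $z:=(ab)^2$ has $V_z^-=E$, and $M_z$ is the union of the $4$-paths and the $8$-cycles. So $2O\geq|M_z|\geq2/\rho$.
\item {\em Order $6$.} The special components are $4$-cycles, $6$-paths or $12$-cycles, and each contributes at least $4$ to $O$.
\end{itemize}

\smallskip
\noindent{\bf Step 3:} {\em for every involution $a$ with $\dim V_a^-=2$ and every conjugate $b$ of $c$, we have $O(a,b)\geq4$, and $O(a,b)\geq5$ if $t\geq7$.}

If $e=0$, use Lemma \ref{lem:dihedral}(ii). If $e=2$, then $a$ and $b$ commute, so there are two $4$-cycles by Lemma \ref{lem:dihedral}(i). If $e=1$ and $ab$ has order $2$ or $4$, use $O\geq1/\rho$. If $e=1$ and $ab$ has order $6$, there is a special component. If $O\leq4$, it is a $4$-cycle or a $6$-path, and it supports the plane $E$. The former is impossible since $a$ and $b$ commute on a $4$-cycle, and the latter since $6\rho<2$.

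\smallskip
\noindent{\bf Step 4:} {\em if $a=c$ and $e=1$, then $O\geq6$. If moreover $t\geq8$ and $cb$ has order $4$ or $6$, then $O\geq8$.}

{\em Order $2$.} If $O=4$, then $E$ is spanned by a function $f$ whose support $S$ is a $4$-cycle. Let $b'$ be any conjugate of $c$. The set $S\cap M_{b'}$ is non-empty by Lemma \ref{lem:basic}(i). It is not a single point, for otherwise $f-b'f$ would be a non-zero element of $V$ supported on two points, while $2\rho<1$. So $|S\cap M_{b'}|\geq2$, with strict inequality for $b'=c$. Averaging gives $8t/n>2$, contrary to $n\geq4t$. Hence $O\geq6$.

{\em Order $4$.} Averaging Step 3 for $z=(cb)^2$ gives $|M_z|\geq2n/t\geq8$. If $O=4$, equality holds, and $M_z$ consists of two $4$-paths, which account for all of $O$. One is special for $(c,b)$ and the other for $(b,c)$, so $O(z,c)=6$. Then the averaged inequality is strict, a contradiction. Hence $O\geq6$. For $t\geq8$, Step 3 gives
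$$2O\geq|M_z|\geq\frac{5n}{2t}>\frac{5(t+1)^2}{4t}>12,$$
so $O\geq8$.

{\em Order $6$.} Suppose $O<8$. Then a single component is special for both $(c,b)$ and $(b,c)$, and it is a $4$-cycle. The plane $E$ is supported on the other components with at least three vertices, which have at most $3(O-4)$ vertices in all. So $O-4\geq2/(3\rho)>(t+1)/3$. This forces $O=7$ and $t\leq7$.

\smallskip
\noindent{\bf Step 5: conclusion.}
By Step 4 and Lemma \ref{lem:dihedral}, we have $O(c,b)\geq\min\{t,6\}$ for every conjugate $b$ of $c$, with strict inequality for $b=c$. By \eqref{eq:table}, this excludes $t=5,6,7$.

For $t\geq8$, we have $O(c,b)\geq8$, except possibly when $e=1$, $cb$ has order $2$ and $O(c,b)=6$. In that case $V_c^-$ contains the line $E$, which is supported in $M_b$, so that
$$\nu(b):=\sum_{\sigma\in M_b}|P_{V_c^-}\delta_\sigma|^2\geq1 .$$
Thus $O(c,b)+2\nu(b)\geq8$ for every $b$. The average of $\nu(b)$ is $2tk/n=4t/n$. Therefore $4t^2+8t\geq8n$, that is, $2n\leq t^2+2t$. This final contradiction proves the proposition.
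\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
In case (1), Lemma \ref{lem:basic}(v) gives $T_U=\T$. In case (2), both inequalities in \eqref{eq:bound} fail. So $k\leq1$ by Proposition \ref{prop:k2}, and $T_U$ is connected by Lemma \ref{lem:basic}(v) and Proposition \ref{prop:k1}. In both cases we conclude by Theorem \ref{thm:criterion}.
\end{proof}

\section{Examples}\label{sec:examples}

We now construct OT manifolds that do not satisfy the Mostow condition.

\begin{lem}\label{lem:choose}
Let $H\subseteq\cO_K^{*,+}$ be a subgroup such that $\ell(H)$ spans $\R^s$ and some $\chi_m(H)$ is finite and non-trivial. Then $X(K,U)$ fails the Mostow condition for some admissible $U\subseteq H$.
\end{lem}

\begin{proof}
Take $u_1\in H$ with $\chi_m(u_1)\neq1$. Then $\ell(u_1)\neq0$, so we can complete it to a basis $\ell(u_1),\dots,\ell(u_s)$ of $\R^s$ with $u_i\in H$. Apply \eqref{eq:disc} and Theorem \ref{thm:criterion} to $U:=\langle u_1,\dots,u_s\rangle$.
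\end{proof}

\subsection{The extremal family}

\begin{prop}\label{prop:family}
For all integers $p,q\geq2$, there is an OT manifold of type $(2(p-1)(q-1),\,p+q-1)$ that does not satisfy the Mostow condition.
\end{prop}

\begin{proof}
For a large integer $N$, the polynomial $x\prod_{i=1}^{p-1}(x-iN)+(-1)^{p-1}$ has one root in $(-1,0)$ and $p-1$ real roots greater than $1$. Every non-constant monic factor in $\Z[x]$ has constant term $\pm1$, so it vanishes at the first root. Hence the polynomial is irreducible. A root $\varepsilon$ is a unit of a totally real field $F$, whose embeddings satisfy $\tau_1(\varepsilon)<0$ and $\tau_i(\varepsilon)>0$ for $2\leq i\leq p$. The field $L:=F(\sqrt\varepsilon)$ has a pair of complex embeddings $\tau,\bar\tau$ above $\tau_1$, and two real embeddings $\tau_i^\pm$ above each $\tau_i$ with $i\geq2$.

We choose an irreducible monic $h\in\cO_L[x]$, of degree $q$ and with constant term $(-1)^q\varepsilon$, such that for every $i\geq2$:
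\begin{itemize}
\item $\tau_i^+(h)$ has $q$ distinct positive roots;
\item $\tau_i^-(h)$ has $q-2$ distinct positive roots and two non-real roots.
\end{itemize}
To see that $h$ exists, note that at each real place these are non-empty open conditions on the $q-1$ free coefficients, since $\tau_i(\varepsilon)>0$. Fix a prime $\mathfrak p$ of $L$, with residue field of size $Q$. The extension of degree $q$ of this field has $1+Q+\dots+Q^{q-1}$ elements of norm $\varepsilon$, more than lie in its proper intermediate fields. So there is an irreducible polynomial modulo $\mathfrak p$ with the required degree and constant term. By strong approximation away from the complex place, every coset of $\mathfrak p$ in $\cO_L$ is dense in the product of the real completions of $L$. Hence all the conditions can be met together.

Let $K:=L(u)$ with $h(u)=0$. It has $s=(p-1)(2q-2)$ real places and $t=q+(p-1)$ complex places, and $u$ is a totally positive unit with $N_{K/L}(u)=\varepsilon$. Set
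$$H:=\{x\in\cO_K^{*,+} : N_{K/L}(x)\in F\},$$
and let $m$ be the indicator function of the embeddings above $\tau$. For $x\in H$ the number $x^m=\tau_1(N_{K/L}(x))$ is real, and $u^m<0$. Thus $\chi_m(H)=\{\pm1\}$.

By Dirichlet's unit theorem for $F$, $L$ and $K$, the logarithmic image of $H$ spans the space of vectors $(y_v)$, indexed by the infinite places of $K$, such that
$$\sum_v y_v=0,\qquad \sum_{v\mid\tau_i^+}y_v=\sum_{v\mid\tau_i^-}y_v\quad(2\leq i\leq p).$$
Given arbitrary coordinates at the real places, we solve the $i$-th equation using the complex place above $\tau_i^-$, and then the first one using a place above $\tau$. So $\ell(H)$ spans $\R^s$, and Lemma \ref{lem:choose} applies.
\end{proof}

\subsection{Two real places}

\begin{prop}\label{prop:two}
For every even $t\geq2$, there is an OT manifold of type $(2,t)$ that does not satisfy the Mostow condition.
\end{prop}

\begin{proof}
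Let $q:=t+1$, and let $\gamma$ be the real $q$-th root of $(3+\sqrt5)/2$. The latter number is the square of a fundamental unit of $\Q(\sqrt5)$, and $q$ is odd, so $K:=\Q(\gamma)$ has degree $2q$. The conjugates of $\gamma$ are $\zeta^j\gamma^{\pm1}$, with $\zeta$ a primitive $q$-th root of unity, and two of them are real.

The subfield $F:=\Q(\gamma+\gamma^{-1})\subset\R$ has degree $q\geq3$, so it contains a unit $\eta>1$. The two real embeddings of $K$ agree on $F$, hence $U:=\langle\gamma,\eta\rangle$ is admissible. The embeddings $\sigma\colon\gamma\mapsto\zeta\gamma$ and $\sigma'\colon\gamma\mapsto\zeta^{-1}\gamma^{-1}$ also agree on $F$. For $m:=\delta_\sigma-\delta_{\sigma'}$ we get $\chi_m(\eta)=1$ and $\chi_m(\gamma)=\zeta^2\neq1$. So $T_U$ is disconnected.
\end{proof}

\subsection{Type \texorpdfstring{$(3,3)$}{(3,3)}}

\begin{prop}\label{prop:three}
For $K=\Q(\sqrt[3]3,\cos(2\pi/9))$, there is an OT manifold $X(K,U)$, of type $(3,3)$, that does not satisfy the Mostow condition.
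\end{prop}

\begin{proof}
Let $\zeta:=e^{2\pi\sqrt{-1}/9}$, $\omega:=\zeta^3$ and $\lambda:=\sqrt[3]3$. The field $K$ is the real subfield of $N:=\Q(\zeta,\lambda)$. The Galois group of $N/\Q(\omega)$ is $(\Z/3)^2$, generated by
$$g\colon(\zeta,\lambda)\mapsto(\omega\zeta,\lambda),\qquad h\colon(\zeta,\lambda)\mapsto(\zeta,\omega\lambda).$$
Complex conjugation commutes with $g$ and inverts $h$. For $x\in N^\times$ put
$$\Delta(x):=\frac{x\cdot gh(x)}{g(x)\,h(x)} .$$
This homomorphism is trivial on $\Q(\zeta)^\times$ and on $\Q(\omega,\lambda)^\times$. We first find a unit $x$ of $N$ with $\Delta(x)=\omega$.

The element $\varpi:=\lambda^2/\sqrt{-3}$ is fixed by $g$ and satisfies $\varpi^3=\sqrt{-3}$. The norms of $1-\varpi$ and $1+\varpi$ from $N$ to $\Q(\zeta)$ are $1-\sqrt{-3}=-2\omega$ and $1+\sqrt{-3}=-2\omega^2$. In particular $1+\varpi$ divides $2$, and
$$w:=\frac{1-\varpi}{1+\varpi}=\frac2{1+\varpi}-1$$
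is an algebraic integer of norm $\omega^{-1}$, hence a unit. So $\zeta w$ has norm $1$. By Hilbert's Theorem 90, $\zeta w=h(x)/x$ for some $x\in N^\times$. Then $\Delta(x)=g(\zeta w)/(\zeta w)=\omega$, and the ideal $(x)$ is $h$-invariant.

The extension $N/\Q(\omega)$ is unramified outside $3$. It is totally ramified above $3$, because each of its four cubic subextensions is: they are generated by $\zeta$ and by the cube roots of $\omega^j\sqrt{-3}$. Let $v$ be the normalized valuation of $N$ above $3$. The element $y:=x\cdot gh(x)\cdot g^2h^2(x)$ is fixed by $gh$. The identity
$$(g-1)(1+gh+g^2h^2)=(g+g^2+g^2h)(g-1)(h-1)$$
in the group ring gives $g(y)/y=\omega^3=1$. So $y\in\Q(\omega)$, and $3v(x)=v(y)$ is divisible by $9$. Thus $3$ divides $v(x)$, and $(x)$ is extended from an ideal of $\Q(\zeta)$. This field has class number one. Dividing $x$ by an element of $\Q(\zeta)$, we may assume that it is a unit.

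Since $(g-1)(h^{-1}-1)=-h^{-1}(g-1)(h-1)$, we have $\Delta(\bar x)=\overline{\omega^{-1}}=\omega$. Hence $u:=(x\bar x)^2\in\cO_K^{*,+}$ satisfies $\Delta(u)=\omega$. Let $H$ be generated by $u$ and by the totally positive units of $\Q(\lambda)$ and of $\Q(\zeta+\zeta^{-1})$. Under $\ell$, the units of these two fields span the diagonal and the trace-zero plane of $\R^3$, respectively. On $K^\times$ the map $\Delta$ has the form $x\mapsto x^m$, and $\Delta(H)=\langle\omega\rangle$. So Lemma \ref{lem:choose} applies.
\end{proof}

\begin{proof}[Proof of the last statement of Theorem \ref{thm:main}]
For $t=2$ and $t=3$, use Propositions \ref{prop:two} and \ref{prop:three}. For $t\geq4$, use Proposition \ref{prop:family} with $p-1=\lfloor(t-1)/2\rfloor$ and $q-1=\lceil(t-1)/2\rceil$. Then $s=\lfloor(t-1)^2/2\rfloor\geq t$.
\end{proof}

\subsection{Cohomology not computed by invariant forms}

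\begin{prop}\label{prop:betti}
Let $v$ be the real root of $x^9-x^3-1$. Then $X:=X(\Q(v),\langle v\rangle)$ is an OT manifold of type $(1,4)$, and
$$\dim H^3(\Lie G_\theta)<b_3(X)$$
for every choice of arguments $\theta$. Moreover, $X$ does not satisfy the Mostow condition.
\end{prop}

\begin{proof}
The number $\alpha:=v^3>1$ is the only real root of $x^3-x-1$. The ring of integers of $\Q(\alpha)$ is $\Z[\alpha]$, and $\alpha\mapsto5$ defines a homomorphism from it to $\mathbb F_7$. As $5$ is not a cube modulo $7$, the field $\Q(v)$ has degree $9$, with one real place. The conjugates of $v$ are $v_{ij}=\omega^jv_i$, for $i\in\{0,1,2\}$ and $j\in\Z/3$, where $\omega$ is a primitive cube root of unity, $v_0=v$ and $v_2=\bar v_1$. We have $v_0v_1v_2=1$. The relation $v_{01}/v_{00}=\omega$ shows that $T_U$ is disconnected.

By \cite[Theorem 3.1]{io}, or by the Wang sequence of a mapping torus, $b_3(X)$ is the number of sets of two or three conjugates whose product is $1$. On the other hand, $\Lie G_\theta=\R\ltimes_A\R^9$, where $A$ is semisimple and its eigenvalues $\lambda_{ij}$ satisfy $e^{\lambda_{ij}}=v_{ij}$. The dimension of $H^3(\Lie G_\theta)$ is the number of sets of two or three eigenvalues whose sum is $0$. Every set of the second kind gives one of the first kind.

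The nine triples $\{v_{0i},v_{1j},v_{2l}\}$ with $i+j+l=0$ have product $1$. Suppose that $\lambda_{0i}+\lambda_{1j}+\lambda_{2l}=0$ for all of them. Summing the three equations with a given $i$ yields
$$3\lambda_{0i}=-\sum_j\lambda_{1j}-\sum_l\lambda_{2l},$$
which is independent of $i$. This contradicts $v_{00}\neq v_{01}$, so the inequality is strict.
\end{proof}

Together with Theorem \ref{thm:main}, these examples settle all types with at most four complex places.

\begin{cor}\label{cor:list}
Let $t\leq4$. There is an OT manifold of type $(s,t)$ that does not satisfy the Mostow condition if and only if $(s,t)$ is one of
$$(2,2),\quad(2,3),\quad(3,3),\quad(1,4),\quad(2,4),\quad(4,4).$$
In particular, the least complex dimension in which the condition fails is $4$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, an exceptional type with $t\leq4$ has $t\geq2$, $s\leq t$ and $s+2t$ composite. This leaves the six listed types. They are realized by Propositions \ref{prop:family}, \ref{prop:two}, \ref{prop:three} and \ref{prop:betti}.
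\end{proof}

\begin{thebibliography}{99}

\bibitem{ao} A. Andrada, M. Origlia, Locally conformally K\"ahler solvmanifolds: a survey, {\em Complex Manifolds} {\bf 6} (2019), arXiv:1811.09207.

\bibitem{aot} D. Angella, A. Otiman, N. Tardini, Cohomologies of locally conformally symplectic manifolds and solvmanifolds, {\em Ann. Global Anal. Geom.} {\bf 53} (2018), 67--96, arXiv:1703.05512.

\bibitem{bk} O. Baues, B. Klopsch, Deformations and rigidity of lattices in solvable Lie groups, {\em J. Topol.} {\bf 6} (2013), arXiv:1111.5589.

\bibitem{dv} \c S. Deaconu, V. Vuletescu, On locally conformally K\"ahler metrics on Oeljeklaus-Toma manifolds, {\em Manuscripta Math.} {\bf 171} (2023).

\bibitem{dixon} J. D. Dixon, Polynomials with nontrivial relations between their roots, {\em Acta Arith.} {\bf 82} (1997), 293--302.

\bibitem{dm} J. D. Dixon, B. Mortimer, {\em Permutation groups}, Graduate Texts in Mathematics {\bf 163}, Springer, 1996.

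\bibitem{ds} M. Drmota, M. Ska{\l}ba, On multiplicative and linear independence of polynomial roots, in {\em Contributions to General Algebra} {\bf 7}, H\"older-Pichler-Tempsky, 1991, 127--135.

\bibitem{dubickas} A. Dubickas, Nonreciprocal units in a number field with an application to Oeljeklaus-Toma manifolds, {\em New York J. Math.} {\bf 20} (2014), 257--274.

\bibitem{gorbatsevich} V. V. Gorbatsevich, Symplectic structures and cohomologies on some solvmanifolds, {\em Siberian Math. J.} {\bf 44} (2003), 260--274.

\bibitem{io} N. Istrati, A. Otiman, De Rham and twisted cohomology of Oeljeklaus-Toma manifolds, {\em Ann. Inst. Fourier} {\bf 69} (2019), 2037--2066, arXiv:1711.07847.

\bibitem{kasuya} H. Kasuya, Vaisman metrics on solvmanifolds and Oeljeklaus-Toma manifolds, {\em Bull. Lond. Math. Soc.} {\bf 45} (2013), 15--26.

\bibitem{meshulam} R. Meshulam, An uncertainty inequality for groups of order $pq$, {\em European J. Combin.} {\bf 13} (1992), 401--407.

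\bibitem{mostow} G. D. Mostow, Cohomology of topological groups and solvmanifolds, {\em Ann. of Math.} {\bf 73} (1961), 20--48.

\bibitem{ot} K. Oeljeklaus, M. Toma, Non-K\"ahler compact complex manifolds associated to number fields, {\em Ann. Inst. Fourier} {\bf 55} (2005), 161--171.

\bibitem{serre-abelian} J.-P. Serre, {\em Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{serre-bounds} J.-P. Serre, Bounds for the orders of the finite subgroups of $G(k)$, in {\em Group representation theory}, EPFL Press, 2007, 405--450.

\bibitem{witte} D. Witte, Superrigidity of lattices in solvable Lie groups, {\em Invent. Math.} {\bf 122} (1995), 147--193.

\end{thebibliography}

\end{document}
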